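\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Yf}{\mathcal Y_{\rm fin}}
\newcommand{\SM}{\mathscr S^M}
\newcommand{\TT}{\mathcal T}
\newcommand{\CG}{\mathsf C}

\title[Uniqueness and stabilization in nonlinear viscoelasticity]{On uniqueness and stabilization in nonlinear viscoelasticity at large strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second-grade Kelvin--Voigt solids with a frame-indifferent viscous stress, without any smallness assumption on the data. We show that the strain rate of every quasistatic weak solution is bounded in $L^2$ and cubically integrable for positive times. For strongly convex strain-gradient energies we deduce uniqueness: in dimension two for all data of finite energy, and in dimension three for all smooth data and for generic data of finite energy. Moreover, if the strain-gradient energy is strongly convex or the material is strongly elliptic, then for almost every dead load each solution converges to a single equilibrium, exponentially fast. This result extends to solutions with inertia which satisfy the energy inequality, and an example shows that exceptional loads exist. The proofs combine the approximate convexity of the underlying metric gradient flow with Sard's theorem for Lipschitz maps.
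\end{abstract}

\maketitle

\section{Introduction}

A viscoelastic body of second grade in the Kelvin--Voigt rheology evolves according to
\begin{align}\label{eq:system}
\varrho\,\partial_t^2y-{\rm div}\Big(\partial_FW(\nabla y)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y)-{\rm div}\,\partial_GP(\nabla^2y)\Big)=f\quad\text{in }(0,\infty)\times\Omega.
\end{align}
Here $\Omega\subset\R^d$ is the reference configuration, $y$ the deformation, $f$ the load, and $\varrho\ge0$ the mass density. The case $\varrho=0$ is called quasistatic. The stored energy density $W$ is nonconvex and blows up as $\det F\to0$. The convex function $P$, which has growth of order $p>d$, is a strain-gradient energy in the sense of Toupin \cite{Toupin}. Finally, $R$ is the potential of the viscous stress. Invariance under time-dependent rotations forces $R$ to be a function of $\CG=F^\top F$ and $\dot\CG$, see \cite{Antman}, the standard example being
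\begin{align}\label{eq:example}
R(F,\dot F)=\tfrac12|\dot F^\top F+F^\top\dot F|^2.
\end{align}
Thus the viscosity tensor is degenerate and depends on the unknown.

The existence theory for \eqref{eq:system} is well developed. Friedrich and Kru\v z\'ik \cite{FK}, building on \cite{MOS}, treated the quasistatic system as a metric gradient flow, constructed solutions at small strains, and derived linear viscoelasticity from it. Weak solutions for large data were obtained by Mielke and Roub\'i\v cek \cite{MR}, see also \cite{BFK,KR,Machill}. For inertia we refer to \cite{BKS,BKK}. Two basic questions have remained open in dimension $d\ge2$: are these solutions unique, and do they converge as $t\to\infty$?

To our knowledge, there is no uniqueness theorem for weak solutions of \eqref{eq:system} with a frame-indifferent viscosity if $d\ge 2$. The related results concern one space dimension \cite{MOS,MS}, viscous stresses which are not frame indifferent \cite{KLST,Tvedt}, or regular solutions for simple materials, either for short times or near a stable equilibrium \cite{LM,PF}. The long-time behavior at large strains has been studied in one dimension \cite{AB,BS,Pego}, and for a model with linear viscosity and capillarity by means of the \L ojasiewicz inequality \cite{RH}. For \eqref{eq:system} with $\varrho=0$, Machill \cite{Machill} proved exponential convergence when the load and the initial data are small, in which case there is only one relevant equilibrium. He pointed out that no result is available for large strains in higher dimensions. A survey of the field is given in \cite{Sengul}.

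In this paper we address both questions for large data. We first prove that every quasistatic weak solution is Lipschitz in time with values in $H^1$, away from $t=0$. This holds in any dimension and for every convex $P$. From it we derive uniqueness and Lipschitz dependence on the data for $d=2,3$ and strongly convex $P$. We then show that for almost every dead load there are finitely many equilibria below each energy level, and that every solution converges to one of them at an exponential rate. Neither analyticity of the energy nor regularity of the equilibria is required. The restriction to almost every load cannot be removed.

Our starting point is the key observation of \cite[Section 4]{FK}. The second gradient controls $\nabla y$ in $L^\infty$. Consequently, on sets of bounded energy the dissipation is Hilbertian up to a relative error $\|\nabla y_1-\nabla y_0\|_{L^\infty}$, and one may argue along straight segments as for a convex functional. In \cite{FK} this is used near the identity, and the error is small because the load is small. We use it between the states $y(t)$ and $y(t+h)$ of an arbitrary solution, where the error is of order $h^\beta$ for some $\beta>0$.

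Heuristically, differentiation of \eqref{eq:system} in time gives, for $\varrho=0$,
$$\frac{\rm d}{{\rm d}t}\int_\Omega R(\nabla y,\partial_t\nabla y)\le C\int_\Omega|\partial_t\nabla y|^3+\text{lower order terms}.$$
The cubic term is the same as in the enstrophy balance of the Navier--Stokes equations. For $d=3$, absorbing it by Sobolev's inequality gives a bound only for short times, even if $P$ is strongly convex. We absorb it by regularity in \emph{time} instead. For a fixed Hilbert structure, convexity alone yields half a time derivative of the velocity, an idea which goes back to Savar\'e \cite{Savare}. We show that this gain survives with the cubic term as an error. Interpolation with the H\"older continuity of $\nabla y$ in time then closes the estimate, and the resulting bound is linear.

For the long-time behavior we apply the same principle near an arbitrary configuration, where the energy is convex along segments up to finitely many modes. This allows a finite-dimensional reduction in the spirit of \cite{Amann}. Generic finiteness of stationary states by Sard's theorem is a classical idea \cite{FT}. Our reduced map is merely Lipschitz, as in the finite-dimensional genericity results of \cite{DL}. We obtain an error bound near each equilibrium and convert it into a rate, as is customary in optimization \cite{LT}.

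Some cases are left open. We do not prove uniqueness for degenerate potentials such as $P(G)=|G|^p$, and for $d=3$ we do not exclude branching at $t=0$ for a meagre set of rough initial data. The stabilization theorem does cover $P(G)=|G|^p$, but then it requires a strongly elliptic $W$ and Dirichlet conditions on the whole boundary.

Section~\ref{sec:model} contains the model and the main results. In Section~\ref{sec:prelim} we state the tools taken from the literature. Section~\ref{sec:properties} is concerned with properties of the energy and the dissipation, and the main results are proved in Section~\ref{sec:proofs}.

We write $\HH=H^1(\Omega;\R^d)$ with norm $\|\cdot\|$ and dual $\HH^*$. A dot denotes the time derivative, $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega;\R^d)$, and $C^1$ stands for $C^1(\overline\Omega;\R^d)$. By $GL_+(d)$ we denote the matrices with positive determinant.

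\section{The model and main results}\label{sec:model}

\subsection{The setting}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ be nonempty and relatively open. We fix $p>d$ and put
$$\alpha=1-\frac dp,\qquad\beta=\frac{\alpha}{2\alpha+d}.$$
The admissible deformations form the affine space $\YY=y_D+V$. Here $y_D\in W^{2,p}(\Omega;\R^d)$, and $V$ is a closed subspace of $W^{2,p}(\Omega;\R^d)$ which contains $W_0^{2,p}(\Omega;\R^d)$ and whose elements vanish on $\Gamma_D$. This includes the boundary conditions of \cite{FK,Machill,MR}. We denote by $\overline V$ the closure of $V$ in $\HH$. For a linear functional $\xi$ on $V$ we set $\|\xi\|_*=\sup\{\langle\xi,v\rangle:v\in V,\ \|v\|\le1\}$. Loads are elements of $\HH^*$, so that both body forces and surface tractions are allowed.

\textbf{Stored energy:} We consider
$$\phi(y)=\int_\Omega W(\nabla y)\,dx+\Psi(y),\qquad\Psi(y)=\int_\Omega P(\nabla^2y)\,dx.$$
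The densities are frame indifferent, $W=+\infty$ outside $GL_+(d)$, and for some $c_0,C_0>0$ and $q\ge d/\alpha$ we have
\begin{align}\label{ass:WP}
\begin{split}
(i)&\quad W\in C^2(GL_+(d)),\qquad W(F)\ge c_0\big(|F|^2+(\det F)^{-q}\big)-C_0,\\
(ii)&\quad P\text{ is convex and }C^1,\qquad c_0|G|^p-C_0\le P(G)\le C_0(1+|G|^p).
\end{split}
\end{align}
We write $\Yf=\{y\in\YY:\phi(y)<\infty\}$ and $\SM=\{y\in\YY:\phi(y)\le M\}$. For $y\in\Yf$ and $v\in V$ the first variation is
$$\langle D\phi(y),v\rangle=\int_\Omega\partial_FW(\nabla y):\nabla v+\partial_GP(\nabla^2y):\nabla^2v\,dx.$$
Some of our results need one of the following two conditions, \emph{strong convexity} or \emph{strong ellipticity}:
\begin{align}
&\big(\partial_GP(G_1)-\partial_GP(G_2)\big):(G_1-G_2)\ge c_0|G_1-G_2|^2\quad\text{for all }G_1,G_2,\tag{SC}\label{SC}\\
&\Gamma_D=\partial\Omega\quad\text{and}\quad\partial_F^2W(F)[a\otimes b,a\otimes b]>0\quad\text{for all }F\in GL_+(d),\ a,b\ne0.\tag{SE}\label{SE}
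\end{align}
Condition \eqref{SC} holds for $P(G)=|G|^p+\eps|G|^2$ with any $\eps>0$. It puts no restriction on $W$, which may have several wells. The inequality in \eqref{SE} holds if $W(F)-\eps|F|^2$ is polyconvex, as for neo-Hookean and Mooney--Rivlin materials. It puts no restriction on $P$.

\textbf{Dissipation:} We assume $R(F,\dot F)=\frac12\mathbb D(\CG)\dot\CG:\dot\CG$. The tensor $\mathbb D(\CG)$ is symmetric and positive definite on symmetric matrices, and it is a $C^1$ function of the positive definite matrix $\CG$. The associated bilinear form is
$$g_y(u,v)=\int_\Omega\partial_{\dot F}R(\nabla y,\nabla u):\nabla v\,dx,\qquad u,v\in\HH.$$
It is the infinitesimal version of the dissipation distance used in \cite{FK,MOS}.

\subsection{Solutions, data, and loads}

\begin{definition}[Weak solutions]\label{def:weak}
Let $I=[0,T]$ or $I=[0,\infty)$. A map $y\in H^1_{\rm loc}(I;\HH)$ with values in $\YY$ is a weak solution of \eqref{eq:system} if $\phi(y(\cdot))$ is bounded on compact subsets of $I$ and
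\begin{align}\label{eq:weak}
\int_I\Big(-\varrho(\dot y,\dot\psi)+g_y(\dot y,\psi)+\langle D\phi(y)-f,\psi\rangle\Big)\,dt=0
\end{align}
for all $\psi\in L^p(I;V)\cap H^1(I;L^2(\Omega;\R^d))$ with compact support in the interior of $I$.
\end{definition}

For $\varrho=0$ this means that for a.e.\ $t$
\begin{align}\label{eq:qs}
g_{y(t)}(\dot y(t),v)+\langle D\phi(y(t)),v\rangle=\langle f(t),v\rangle\qquad\text{for all }v\in V.
\end{align}
We call $y_0\in\Yf$ \emph{regular} if for some $K>0$
\begin{align}\label{eq:regular}
|\langle D\phi(y_0),v\rangle|\le K\|v\|^{1/2}\|v\|_{H^2(\Omega)}^{1/2}\qquad\text{for all }v\in V.
\end{align}
This is the case if $y_0$ has finite slope, that is, if $\|D\phi(y_0)\|_*<\infty$. It is also the case if $\partial_GP(\nabla^2y_0)\in H^1(\Omega)$, by an integration by parts and the trace inequality $\|\nabla v\|^2_{L^2(\partial\Omega)}\le C\|v\|\|v\|_{H^2(\Omega)}$. In particular, if $P$ is $C^2$, every $y_0\in\Yf$ of class $C^3$ on $\overline\Omega$ is regular. No compatibility with the natural boundary conditions is needed.

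For a \emph{dead load}, i.e., a time-independent $f\in\HH^*$, an \emph{equilibrium} is a map $y\in\Yf$ with $D\phi(y)=f$ on $V$. The total energy of a weak solution is
$$E(t)=\frac\varrho2\|\dot y(t)\|_{L^2(\Omega)}^2+\phi(y(t))-\langle f,y(t)\rangle.$$
We will consider the following two forms of the energy inequality:
\begin{align}
&\operatorname*{ess\,sup}_{t>0}\Big(E(t)+\int_0^tg_y(\dot y,\dot y)\Big)<\infty,\label{eq:E1}\\
&E(t)+\int_r^tg_y(\dot y,\dot y)\le E(r)\qquad\text{for a.e.\ $r>0$ and a.e.\ $t>r$}.\label{eq:E2}
\end{align}
For $\varrho=0$ both hold automatically (Lemma~\ref{lem:energy}). For $\varrho>0$, \eqref{eq:E1} follows from the usual energy inequality starting at time zero.

\begin{definition}[Almost every load]\label{def:ae}
A property holds for almost every load if the following is true. For every $f_0\in\HH^*$ and every sequence $(e_k)_k\subset L^2(\Omega;\R^d)$ with dense span and $\sum_k\|e_k\|_{L^2(\Omega)}<\infty$, the property holds for
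$$f=f_0+\sum\nolimits_k\xi_ke_k$$
for almost every $\xi\in[-1,1]^\N$ with respect to the product of the uniform distributions.
\end{definition}

In particular, such a property can be achieved by adding to any given load a body force which is arbitrarily small in $C^\infty(\overline\Omega;\R^d)$.

\subsection{Main results}

The first theorem uses neither \eqref{SC} nor \eqref{SE}.

\begin{theorem}[Regularity of the strain rate]\label{thm:reg}
Let $\varrho=0$ and $f\in H^1(0,T;\HH^*)$. Let $y$ be a weak solution on $[0,T]$, and let $M$ be such that
\begin{align}\label{eq:M}
\sup\nolimits_{t\in[0,T]}\phi(y(t))\le M,\qquad\int_0^T\|\dot y\|^2\,dt\le M.
\end{align}

(i) (Smoothing) There is a constant $C$, depending on $y$, $f$, and $T$ only through $M$, such that for all $t\in(0,T]$, with $\hat t=\min\{t,1\}$,
\begin{align}\label{eq:smoothing}
\operatorname*{ess\,sup}_{(t/2,t)}\|\dot y\|^2+\hat t^{-\beta}\int_{t/2}^t\int_\Omega|\nabla\dot y|^3\le C\int_{t/4}^t\big(\hat t^{-1}\|\dot y\|^2+\|\dot f\|_*^2\big).
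\end{align}

(ii) (Data of finite slope) If $\|D\phi(y(0))\|_*<\infty$, then $y\in W^{1,\infty}(0,T;\HH)$ and $\nabla\dot y\in L^3((0,T)\times\Omega)$.
\end{theorem}

Since this applies to every weak solution, it leads to uniqueness in the class of Definition~\ref{def:weak}.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\varrho=0$ and $d\in\{2,3\}$, and assume \eqref{SC}. All loads below belong to $H^1(0,T;\HH^*)$.

(i) (Well-posedness) Let $y_0\in\Yf$, and let $y_0$ be regular if $d=3$. Then there is exactly one weak solution on $[0,T]$ with $y(0)=y_0$. Two such solutions $y_1,y_2$ with loads $f_1,f_2$ satisfy
\begin{align}\label{eq:stability}
\sup_{[0,T]}\|y_1-y_2\|^2+\int_0^T\|y_1-y_2\|_{H^2(\Omega)}^2\le C\Big(\|y_1(0)-y_2(0)\|^2+\int_0^T\|f_1-f_2\|_*^2\Big).
\end{align}
The constant depends on the data only through $T$ and bounds for $\phi(y_i(0))$, for $\|f_i\|_{H^1(0,T;\HH^*)}$, and, if $d=3$, for the constants in \eqref{eq:regular}.

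(ii) (No branching at positive times) Two weak solutions with the same load which agree at some time $t_0>0$ agree on $[t_0,T]$.

(iii) (Generic data) For each load, the set of $y_0\in\Yf$ with exactly one weak solution is a dense $G_\delta$ subset of $\Yf$ in the topology of $W^{2,p}$.
\end{theorem}

Our last theorem holds in every dimension, with or without inertia.

\begin{theorem}[Stabilization]\label{thm:stab}
Let $\varrho\ge0$, and assume \eqref{SC} or \eqref{SE}. Then (i)--(iii) hold for almost every dead load.

(i) (Equilibria) For every $M$, the set $\SM$ contains finitely many equilibria.

(ii) (Convergence) Every weak solution on $[0,\infty)$ which satisfies \eqref{eq:E1} converges in $C^1$ to an equilibrium $y_\infty$ as $t\to\infty$.

(iii) (Exponential rate) If the solution also satisfies \eqref{eq:E2}, there are $C,\mu>0$, depending on the solution, such that
$$\|y(t)-y_\infty\|_{C^1}+\int_t^\infty\|\dot y\|^2\le Ce^{-\mu t}\qquad\text{for all }t\ge0.$$
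If $\varrho=0$, this applies to every weak solution, and $\|\dot y(t)\|\le Ce^{-\mu t}$ for a.e.\ $t\ge1$.

(iv) (Exceptional loads) There is a model with $W\in C^\infty(GL_+(d))$, $P(G)=|G|^p+|G|^2$, $R$ as in \eqref{eq:example}, and $\varrho=0$, in which a smooth solution for the load $f=0$ has no limit as $t\to\infty$.
\end{theorem}

\section{Preliminaries: Korn's inequality, the chain rule, and critical values}\label{sec:prelim}

The first result is due to Pompe \cite{Pompe}. The uniformity of the constant is shown in \cite[Section 3]{MR}.

\begin{theorem}[Korn's inequality]\label{thm:korn}
For each $L>1$ there is $c>0$ such that
$$\int_\Omega|F^\top\nabla v+(\nabla v)^\top F|^2\ge c\|v\|^2$$
for all $v\in\HH$ vanishing on $\Gamma_D$ and all matrix fields $F$ with $\|F\|_{C^{0,\alpha}(\overline\Omega)}\le L$ and $\det F\ge1/L$.
\end{theorem}

The next two results can be found in \cite[Lemme 3.3]{Brezis} and \cite[Chapter 3]{GM}, respectively.

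\begin{theorem}[Chain rule]\label{thm:chain}
Let $X$ be a Hilbert space and let $J:X\to(-\infty,\infty]$ be convex, proper, and lower semicontinuous. If $u\in H^1(0,T;X)$, $\xi\in L^2(0,T;X^*)$, and $\xi(t)\in\partial J(u(t))$ for a.e.\ $t$, then $J\circ u$ is absolutely continuous on $[0,T]$ with derivative $\langle\xi,\dot u\rangle$.
\end{theorem}

\begin{theorem}[G\aa rding's inequality]\label{thm:garding}
Let $\mathbb A$ be a continuous field of bilinear forms on $\R^{d\times d}$, defined on $\overline\Omega$, with $\mathbb A(x)[a\otimes b,a\otimes b]>0$ for all $x$ and all $a,b\ne0$. Then there are $c,C>0$ such that
$$\int_\Omega\mathbb A[\nabla w,\nabla w]\ge c\|w\|^2-C\|w\|_{L^2(\Omega)}^2\qquad\text{for all }w\in H_0^1(\Omega;\R^d).$$
\end{theorem}

We call $x\in\R^N$ a \emph{degenerate point} of a map $\Theta:\R^N\to\R^N$ if
$$\liminf_{x'\to x}\frac{|\Theta(x')-\Theta(x)|}{|x'-x|}=0.$$

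\begin{lemma}[Critical values of Lipschitz maps]\label{lem:sard}
Let $Z$ be a compact metric space with a Borel probability measure $\nu$. Let $(\zeta,x)\mapsto\Theta_\zeta(x)\in\R^N$ be continuous on $Z\times\R^N$ and Lipschitz in $x$. Then the set of pairs $(\zeta,\Theta_\zeta(x))$, where $x$ is a degenerate point of $\Theta_\zeta$, is a null set for the product of $\nu$ and the Lebesgue measure.
\end{lemma}

\begin{proof}
The degenerate pairs $(\zeta,x)$ form the intersection over $n\in\N$ of the open sets on which $|\Theta_\zeta(x')-\Theta_\zeta(x)|<\frac1n|x'-x|$ for some $x'$ with $|x'-x|<\frac1n$. The set in the statement is a continuous image of this Borel set. It is therefore analytic, and hence measurable \cite[Theorem 21.10]{Kechris}.

Now fix $\zeta$. At a degenerate point, $\Theta_\zeta$ is either not differentiable or has a singular derivative. The points of the first kind form a null set by Rademacher's theorem, and so does their Lipschitz image. The image of the points of the second kind is null by the area formula, see \cite[Chapter 3]{EG}. Fubini's theorem concludes the proof.
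\end{proof}

\section{Properties of the energy and the dissipation}\label{sec:properties}

From now on, $c,C>0$ are constants which may change from line to line. They may depend on $\Omega$, $\YY$, $W$, $P$, $\mathbb D$, $\varrho$, and on the bound $M$ under consideration.

\subsection{Basic properties}

The following lemma is the large-strain counterpart of the estimates in \cite[Section 4]{FK}. The lower bound for the determinant is due to Healey and Kr\"omer \cite{HK}.

\begin{lemma}[Sublevel sets]\label{lem:basic}
The set $\SM$ is bounded in $W^{2,p}$ and compact in $C^1$, and the gradients of its elements take values in a compact set $K_M\subset GL_+(d)$. For all $y,z\in\SM$ and $u,v\in\overline V$ we have
\begin{itemize}
\item[(i)] $\|y-z\|_{C^1}\le C\|y-z\|^{2\beta}$,
\item[(ii)] $c\|v\|^2\le g_y(v,v)\le C\|v\|^2$,
\item[(iii)] $|g_y(u,v)-g_z(u,v)|\le C\int_\Omega|\nabla y-\nabla z||\nabla u||\nabla v|$,
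\item[(iv)] $\phi(z)\ge\phi(y)+\langle D\phi(y),z-y\rangle-C\|z-y\|^2$.
\end{itemize}
Under \eqref{SC}, one may add $\frac{c_0}2\|\nabla^2(z-y)\|^2_{L^2(\Omega)}$ to the right-hand side of (iv).
\end{lemma}

\begin{proof}
By \eqref{ass:WP} and Poincar\'e's inequality,
\begin{align}\label{eq:coercive}
\|y\|^2+\|\nabla^2y\|_{L^p(\Omega)}^p\le C(\phi(y)+C)\qquad\text{for all }y\in\YY,
\end{align}
with $C$ independent of $M$. Hence $\SM$ is bounded in $W^{2,p}$ and in $C^{1,\alpha}$. If $y\in\SM$ and $\det\nabla y(x_0)=m$, then
$$\int_\Omega(m+C|x-x_0|^\alpha)^{-q}\,dx\le\int_\Omega(\det\nabla y)^{-q}\,dx\le C.$$
We have $\alpha q\ge d$ and $|\Omega\cap B_r(x_0)|\ge cr^d$ for $r\le1$. Thus the left-hand side tends to infinity as $m\to0$, uniformly in $x_0$, and we get $m\ge c$. This gives $K_M$. Compactness follows from the Arzel\`a--Ascoli theorem and the weak lower semicontinuity of $\Psi$.

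For $A=y-z$ or $A=\nabla y-\nabla z$, averaging over $\Omega\cap B_r(x)$ gives $|A(x)|\le Cr^\alpha+Cr^{-d/2}\|A\|_{L^2(\Omega)}$ for all $r\le1$. Optimizing in $r$ we obtain (i). Property (ii) follows from Theorem~\ref{thm:korn}, and (iii) holds since $F\mapsto\partial^2_{\dot F}R(F,\cdot)$ is Lipschitz on $K_M$. Finally,
$$|W(F_2)-W(F_1)-\partial_FW(F_1):(F_2-F_1)|\le C|F_2-F_1|^2\qquad\text{for }F_1,F_2\in K_M.$$
This is Taylor's formula if $F_1,F_2$ are close, and follows from boundedness otherwise. Together with the convexity, respectively strong convexity, of $P$ it yields (iv).
\end{proof}

In particular, $\Yf$ consists of the $y\in\YY$ with $\min\det\nabla y>0$. It is open in $\YY$ with respect to the $C^1$ norm, and $\phi$ is continuous on it with respect to the $W^{2,p}$ norm.

\subsection{Quasistatic solutions}

The two lemmas of this subsection are essentially known, see \cite{MR}. We include the proofs since our boundary conditions and loads are slightly more general.

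\begin{lemma}[Energy identity]\label{lem:energy}
Let $\varrho=0$ and $f\in H^1(0,T;\HH^*)$. Every weak solution satisfies
\begin{align}\label{eq:identity}
\phi(y(t))-\phi(y(r))=\int_r^t\big(\langle f,\dot y\rangle-g_y(\dot y,\dot y)\big)\qquad\text{for all }0\le r\le t\le T.
\end{align}
Moreover, \eqref{eq:M} holds with $M$ depending only on $T$ and on bounds for $\phi(y(0))$ and $\|f\|_{H^1(0,T;\HH^*)}$.
\end{lemma}

\begin{proof}
Set $J(v)=\Psi(y_D+v)$ for $v\in V$ and $J=+\infty$ on $\overline V\setminus V$. This functional is convex and lower semicontinuous on $\overline V$. By \eqref{eq:qs}, the functional
$$v\mapsto\langle f,v\rangle-g_y(\dot y,v)-\int_\Omega\partial_FW(\nabla y):\nabla v$$
is a subgradient of $J$ at $y(t)-y_D$ for a.e.\ $t$, and it is square integrable in time. We apply Theorem~\ref{thm:chain} to $J$. For $W$ we use the usual chain rule along the curves $t\mapsto\nabla y(t,x)$, which stay in a compact subset of $GL_+(d)$. This gives \eqref{eq:identity}. After an integration by parts,
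$$\phi(y(t))+\int_0^tg_y(\dot y,\dot y)\le\phi(y(0))+C\|f\|_{H^1(0,T;\HH^*)}\sup\nolimits_{[0,T]}\|y\|,$$
with $C$ depending only on $T$. Now \eqref{eq:coercive} bounds $\sup_t\phi(y(t))$, and then Lemma~\ref{lem:basic}(ii) bounds $\int_0^T\|\dot y\|^2$.
\end{proof}

\begin{lemma}[Compactness and existence]\label{lem:existence}
Let $\varrho=0$ and $f\in H^1(0,T;\HH^*)$. Every sequence of weak solutions with bounded initial energies has a subsequence which converges in $C([0,T];C^1)$ to a weak solution. Moreover, for every $y_0\in\Yf$ there is a weak solution with $y(0)=y_0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:basic} and \ref{lem:energy}, the solutions $y_n$ take values in one set $\SM$ and are equicontinuous in $C^1$. Along a subsequence, $y_n\to y$ in $C([0,T];C^1)$ and $\dot y_n\rightharpoonup\dot y$ in $L^2(0,T;\HH)$. By \eqref{eq:qs} and convexity, for all $z\in y_D+L^p(0,T;V)$,
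$$\int_0^T\Big(\Psi(y_n)-\Psi(z)+g_{y_n}(\dot y_n,y_n-z)+\int_\Omega\partial_FW(\nabla y_n):\nabla(y_n-z)-\langle f,y_n-z\rangle\Big)dt\le0.$$
The first term is lower semicontinuous and the others converge. So the inequality holds for $y$. Choosing $z=y\pm\eps\psi$ and letting $\eps\to0$ gives \eqref{eq:weak}.

For existence, let $\tau=T/n$ and $y^0=y_0$, and let $y^k$ minimize
$$\phi(y)-\langle f(k\tau),y\rangle+\frac1{2\tau}g_{y^{k-1}}(y-y^{k-1},y-y^{k-1})\qquad\text{over }\YY.$$
Minimizers exist by \eqref{eq:coercive} and Lemma~\ref{lem:basic}. They satisfy the Euler--Lagrange equation since $\Yf$ is open. We compare with $y^{k-1}$ and sum by parts. As in Lemma~\ref{lem:energy}, this bounds $\max_k\phi(y^k)$ and $\sum_k\tau^{-1}\|y^k-y^{k-1}\|^2$ independently of $n$. Along a subsequence, the piecewise constant and piecewise affine interpolants converge uniformly in $C^1$ to the same limit, and the argument above shows that it is a weak solution.
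\end{proof}

\subsection{Convexity up to finitely many modes}

Fix $(e_k)_k$ as in Definition~\ref{def:ae}. For $N\in\N$ we define $\Pi:\HH\to\R^N$ by $\Pi w=((e_k,w))_{k\le N}$, so that $\Pi^*x=\sum_{k\le N}x_ke_k$.

\begin{lemma}[Local reduction]\label{lem:reduction}
Assume \eqref{SC} or \eqref{SE}. For each $\bar y\in\Yf$ there are $r,\kappa,c>0$ and $N\in\N$ such that the set $B=\{y\in\YY:\|y-\bar y\|_{C^1}\le r\}$ is contained in $\Yf$ and has the following properties.

(i) For all $y,z\in B$,
\begin{align}\label{eq:monotone}
\langle D\phi(y)-D\phi(z),y-z\rangle+\kappa|\Pi(y-z)|^2\ge c\|y-z\|^2.
\end{align}

(ii) For each $\ell\in\HH^*$ there is exactly one $z=S(\ell)\in B$ with
\begin{align}\label{eq:VI}
\langle D\phi(z)+\kappa\Pi^*\Pi z-\ell,y-z\rangle\ge0\qquad\text{for all }y\in B,
\end{align}
and $S:\HH^*\to\HH$ is Lipschitz.
\end{lemma}

\begin{proof}
Choose $r$ so small that all convex combinations of gradients of elements of $B$ take values in one compact subset of $GL_+(d)$. Let $w=y-z$. We claim that, after decreasing $r$ if necessary,
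\begin{align}\label{eq:garding}
\langle D\phi(y)-D\phi(z),w\rangle\ge2c\|w\|^2-C\|w\|^2_{L^2(\Omega)}.
\end{align}
Under \eqref{SC}, the left-hand side is at least $c_0\|\nabla^2w\|_{L^2(\Omega)}^2-C\|w\|^2$. The claim then follows from the inequality $\|w\|^2\le\eps\|\nabla^2w\|_{L^2(\Omega)}^2+C_\eps\|w\|_{L^2(\Omega)}^2$. Under \eqref{SE}, the contribution of $P$ is nonnegative. The contribution of $W$ equals
$$\int_0^1\int_\Omega\partial_F^2W(\nabla z+s\nabla w)[\nabla w,\nabla w]\,dx\,ds\ge\int_\Omega\partial_F^2W(\nabla\bar y)[\nabla w,\nabla w]\,dx-\omega(r)\|w\|^2,$$
where $\omega(r)\to0$ as $r\to0$. Since $w\in H_0^1(\Omega;\R^d)$, the claim follows from Theorem~\ref{thm:garding}.

Let $Q_N$ be the $L^2$-projection onto the span of $e_1,\dots,e_N$. By Rellich's theorem, $\|w-Q_Nw\|_{L^2(\Omega)}\le\eps_N\|w\|$ with $\eps_N\to0$. Moreover, $\|Q_Nw\|_{L^2(\Omega)}\le C_N|\Pi w|$. For $N$ large, \eqref{eq:garding} therefore implies \eqref{eq:monotone}.

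The set $B$ is convex and closed in $W^{2,p}$. By the direct method, $\phi(z)+\frac\kappa2|\Pi z|^2-\langle\ell,z\rangle$ has a minimizer on $B$, which solves \eqref{eq:VI}. If $z_1,z_2$ solve \eqref{eq:VI} for $\ell_1,\ell_2$, we add the two inequalities and use \eqref{eq:monotone} to get $c\|z_1-z_2\|\le\|\ell_1-\ell_2\|_*$.
\end{proof}

For a dead load $f$ we define the Lipschitz map
\begin{align}\label{eq:T}
\TT:\HH\to B,\qquad\TT(y)=S(f+\kappa\Pi^*\Pi y).
\end{align}
Every equilibrium in $B$ is a fixed point of $\TT$. Conversely, a fixed point in $B^\circ:=\{y\in\YY:\|y-\bar y\|_{C^1}<r\}$ is an equilibrium, since variations in all directions of $V$ are then admissible in \eqref{eq:VI}.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Regularity of the strain rate}

The following estimate is the core of the paper.

\begin{lemma}[Main estimate]\label{lem:main}
In the setting of Theorem~\ref{thm:reg} there are $h_*\in(0,1]$ and $C$, depending only on $M$, with the following property. If $0\le a<b\le T$ and $\sigma:=\|D\phi(y(a))-f(a)\|_*$ is finite, then for all $h_0\in(0,h_*]$
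$$\operatorname*{ess\,sup}_{(a,b)}\|\dot y\|^2+h_0^{-\beta}\int_a^b\int_\Omega|\nabla\dot y|^3\le C\Big(\sigma^2+\frac1{h_0}\int_a^b\|\dot y\|^2+\int_a^b\|\dot f\|_*^2\Big).$$
\end{lemma}

\begin{proof}
We may assume $a=0$. We extend $y$ and $f$ by $y(b)$ and $f(b)$ for $t>b$. Then \eqref{eq:identity} holds on $[0,\infty)$. We abbreviate
$$u=\dot y,\qquad F=\nabla y,\qquad g_t=g_{y(t)},\qquad s(t)=g_t(u(t),u(t)),$$
$$A=\int_0^\infty\|u\|^2,\qquad\Lambda=\sigma^2+A+\int_0^\infty\|\dot f\|_*^2.$$
By Lemma~\ref{lem:basic}(i) and \eqref{eq:M},
\begin{align}\label{eq:holder}
\|F(t+k)-F(t)\|_{L^\infty(\Omega)}\le Ck^\beta\qquad\text{for all }t,k\ge0.
\end{align}
For $h>0$ let $\dot F_h(t)=h^{-1}(F(t+h)-F(t))$, and define
\begin{align*}
X(h)&=\int_0^\infty\int_\Omega|\dot F_h|^3\,dx\,dt,\\
m(h)&=\frac1h\int_0^h\int_0^\infty\|u(t+k)-u(t)\|^2\,dt\,dk,\\
e(h)&=\frac1h\int_0^h\int_0^\infty\int_\Omega|F(t+k)-F(t)|\,|\dot F(t+k)|^2\,dx\,dt\,dk.
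\end{align*}
All three quantities are finite. Indeed, by \eqref{eq:holder} and Jensen's inequality,
\begin{align}\label{eq:finite}
X(h)\le Ch^{\beta-1}A,\qquad m(h)\le4A,\qquad e(h)\le Ch^\beta A.
\end{align}

\emph{Step 1: Convexity along the trajectory.} We apply Lemma~\ref{lem:basic}(iv) to $y(t)$ and $y(t+h)$, and insert \eqref{eq:identity}. This gives, for all $t\ge0$ and $h>0$,
\begin{align}\label{eq:convex}
\begin{split}
\int_t^{t+h}s(r)\,dr\le{}&\langle f(t)-D\phi(y(t)),y(t+h)-y(t)\rangle\\
&+\int_t^{t+h}\langle f(r)-f(t),u(r)\rangle\,dr+C\|y(t+h)-y(t)\|^2.
\end{split}
\end{align}
For $t=0$ and $h\le1$, the right-hand side is at most
$$C(h\Lambda)^{1/2}\Big(\int_0^h\|u\|^2\Big)^{1/2}+Ch\int_0^h\|u\|^2.$$
By Lemma~\ref{lem:basic}(ii) we conclude, for $h_*$ small, that
\begin{align}\label{eq:initial}
\int_0^hs(r)\,dr\le Ch\Lambda\qquad\text{for }h\le h_*.
\end{align}

For a.e.\ $t>0$, the first term on the right of \eqref{eq:convex} equals $\int_0^hg_t(u(t),u(t+k))\,dk$. For $t<b$ this is \eqref{eq:qs}, and for $t>b$ both expressions vanish. By polarization and Lemma~\ref{lem:basic}(ii),(iii),
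\begin{align*}
2g_t(u(t),u(t+k))\le{}&s(t)+s(t+k)-c\|u(t+k)-u(t)\|^2\\
&+C\int_\Omega|F(t+k)-F(t)||\dot F(t+k)|^2.
\end{align*}
We insert this into \eqref{eq:convex} and integrate over $t\in(0,\tau)$, where $\tau\in(0,\infty]$. The last two terms of \eqref{eq:convex} contribute at most $Ch^2\Lambda$, by the Cauchy--Schwarz inequality. Moreover,
$$\int_0^\tau\big(s(t)-s(t+k)\big)\,dt=\int_0^ks(r)\,dr-\int_\tau^{\tau+k}s(r)\,dr,$$
where the last integral is absent if $\tau=\infty$. In view of \eqref{eq:initial}, we obtain for $h\le h_*$
\begin{align}
m(h)&\le Ch\Lambda+Ce(h),\label{eq:m}\\
\frac1{h^2}\int_0^h\int_\tau^{\tau+k}s(r)\,dr\,dk&\le C\Lambda+C\frac{e(h)}h\qquad\text{for all }\tau\in(0,\infty).\label{eq:s}
\end{align}

\emph{Step 2: The error term.} Define $\rho_h\ge0$ on $(0,\infty)\times\Omega$ by
$$\rho_h(t,x)^2=\frac1h\int_0^h|\dot F(t+k,x)-\dot F_h(t,x)|^2\,dk.$$
Note that $\dot F_h(t,x)$ is the mean of $\dot F(\cdot,x)$ over $(t,t+h)$, and that the mean minimizes the quadratic deviation. Therefore
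\begin{align}\label{eq:rho}
\int_0^\infty\int_\Omega\rho_h^2\le m(h),\qquad\frac1h\int_0^h|\dot F(t+k)|^2\,dk=|\dot F_h(t)|^2+\rho_h(t)^2.
\end{align}
For $k\le h$ we have $|F(t+k)-F(t)|\le h(|\dot F_h(t)|+\rho_h(t))$, as well as \eqref{eq:holder}. Hence
$$e(h)\le\int_0^\infty\int_\Omega\min\big\{Ch^\beta,\,h(|\dot F_h|+\rho_h)\big\}\big(|\dot F_h|^2+\rho_h^2\big).$$
We use the first entry of the minimum where $\rho_h\ge|\dot F_h|$, and the second one elsewhere. This yields
$$e(h)\le Ch^\beta m(h)+4hX(h).$$
Since $m(h)$ is finite, we can decrease $h_*$ and absorb the first term in \eqref{eq:m}. We arrive at
\begin{align}\label{eq:me}
m(h)+e(h)\le Ch\big(\Lambda+X(h)\big)\qquad\text{for }h\le h_*.
\end{align}

\emph{Step 3: Iteration over dyadic scales.} The difference $\dot F_{h/2}-\dot F_h$ is bounded pointwise by $Ch^{\beta-1}$, thanks to \eqref{eq:holder}. By Jensen's inequality it is also bounded by $\sqrt2\rho_h$. Thus \eqref{eq:rho} and \eqref{eq:me} give
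$$\int_0^\infty\int_\Omega|\dot F_{h/2}-\dot F_h|^3\le Ch^{\beta-1}m(h)\le Ch^\beta\big(\Lambda+X(h)\big).$$
Let $h_j=2^{-j}h_0$ and $x_j=X(h_j)^{1/3}+\Lambda^{1/3}$. The triangle inequality in $L^3$ shows
$$x_{j+1}\le(1+Ch_j^{\beta/3})\,x_j.$$
As $\sum_jh_j^{\beta/3}\le Ch_0^{\beta/3}$ and $h_0\le1$, we get $x_j\le(1+Ch_0^{\beta/3})x_0$ for all $j$. We subtract $\Lambda^{1/3}$ and use \eqref{eq:finite} to find
\begin{align}\label{eq:X}
X(h_j)\le CX(h_0)+Ch_0^\beta\Lambda\le Ch_0^\beta\big(h_0^{-1}A+\Lambda\big).
\end{align}
Since $\dot F_{h_j}\to\dot F$ in $L^2$, Fatou's lemma gives the asserted bound in $L^3$.

Finally, \eqref{eq:me} and \eqref{eq:X} show that the right-hand side of \eqref{eq:s} for $h=h_j$ is at most $C(h_0^{-1}A+\Lambda)$. At a Lebesgue point $\tau$ of $s$, the left-hand side tends to $\frac12s(\tau)$ as $j\to\infty$. The bound for $\|\dot y\|$ now follows from Lemma~\ref{lem:basic}(ii).
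\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Part (ii) is Lemma~\ref{lem:main} with $a=0$ and $b=T$. For (i), choose $a\in(t/4,t/2)$ such that \eqref{eq:qs} holds at time $a$ and $\|\dot y(a)\|^2\le\frac4t\int_{t/4}^{t/2}\|\dot y\|^2$. Then $\sigma\le C\|\dot y(a)\|$, and we apply Lemma~\ref{lem:main} with $b=t$ and $h_0=h_*\hat t$.
\end{proof}

\subsection{Uniqueness}

Throughout this subsection the assumptions of Theorem~\ref{thm:unique} are in force. Constants may also depend on $T$ and on the norms of the loads.

\begin{lemma}[Difference of two solutions]\label{lem:difference}
Let $y_1,y_2$ be weak solutions with loads $f_1,f_2$ and values in $\SM$, and let $w=y_1-y_2$. Then $g_{y_1}(w,w)$ is absolutely continuous in time, and
$$\frac{\rm d}{{\rm d}t}g_{y_1}(w,w)+c_0\|\nabla^2w\|^2_{L^2(\Omega)}\le C\Big(1+\sum\nolimits_{i=1,2}\|\nabla\dot y_i\|_{L^d(\Omega)}^2\Big)g_{y_1}(w,w)+\|f_1-f_2\|_*^2.$$
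\end{lemma}

\begin{proof}
The fields $\nabla y_1$ and $\nabla w$ are bounded and belong to $H^1(0,T;L^2)$. Hence $g_{y_1}(w,w)$ is absolutely continuous, and its derivative is at most $2g_{y_1}(\dot w,w)+C\int_\Omega|\nabla\dot y_1||\nabla w|^2$. Testing both equations \eqref{eq:qs} with $w(t)\in V$ gives
$$g_{y_1}(\dot w,w)+\langle D\phi(y_1)-D\phi(y_2),w\rangle=(g_{y_2}-g_{y_1})(\dot y_2,w)+\langle f_1-f_2,w\rangle.$$
By \eqref{SC}, Lemma~\ref{lem:basic}(iii), and the Lipschitz continuity of $\partial_FW$ on $K_M$,
$$\frac{\rm d}{{\rm d}t}g_{y_1}(w,w)+2c_0\|\nabla^2w\|_{L^2(\Omega)}^2\le C\int_\Omega\big(1+|\nabla\dot y_1|+|\nabla\dot y_2|\big)|\nabla w|^2+2\|f_1-f_2\|_*\|w\|.$$
The inequalities of H\"older and Gagliardo--Nirenberg show, for $d=2,3$, that
$$\int_\Omega|\nabla\dot y_i||\nabla w|^2\le\|\nabla\dot y_i\|_{L^d(\Omega)}\|\nabla w\|^2_{L^{2d/(d-1)}(\Omega)}\le C\|\nabla\dot y_i\|_{L^d(\Omega)}\|w\|\|w\|_{H^2(\Omega)}.$$
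We conclude by Young's inequality and Lemma~\ref{lem:basic}(ii).
\end{proof}

It remains to show that $\nabla\dot y\in L^2(0,T;L^d)$. For $d=2$ this is the energy estimate. For $d=3$ it rests on Theorem~\ref{thm:reg}, and the factor $\hat t^{-\beta}$ in \eqref{eq:smoothing} is essential.

\begin{lemma}[Initial layer]\label{lem:layer}
Let $d=3$ and let $y$ be a weak solution whose initial value $y_0$ satisfies \eqref{eq:regular}. Then $\int_0^T\|\nabla\dot y\|^2_{L^3(\Omega)}\le C$, where $C$ also depends on $K$.
\end{lemma}

\begin{proof}
Let $t\le\min\{T,1\}$, $v=y(t)-y_0$, and $A(t)=\int_0^t\|\dot y\|^2$. Note that $\|v\|^2\le tA(t)\le M$. By \eqref{eq:identity}, the strengthened form of Lemma~\ref{lem:basic}(iv), and \eqref{eq:regular},
$$cA(t)\le K\|v\|^{1/2}\|v\|_{H^2(\Omega)}^{1/2}-\frac{c_0}2\|\nabla^2v\|_{L^2(\Omega)}^2+C\|v\|^2+C(tA(t))^{1/2}.$$
By Young's inequality, the first two terms on the right sum to at most $C\|v\|^{2/3}+C\|v\|$. Hence $A(t)\le C(tA(t))^{1/3}$, that is, $A(t)\le Ct^{1/2}$. Now H\"older's inequality and \eqref{eq:smoothing} give
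$$\int_{t/2}^t\|\nabla\dot y\|^2_{L^3(\Omega)}\le t^{1/3}\Big(\int_{t/2}^t\int_\Omega|\nabla\dot y|^3\Big)^{2/3}\le Ct^{1/3}\big(t^{\beta-1/2}\big)^{2/3}=Ct^{2\beta/3}.$$
This is summable over $t=2^{-j}\min\{T,1\}$, $j\ge0$. If $T>1$, the interval $(1,T)$ is covered by finitely many applications of \eqref{eq:smoothing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(i) Existence is contained in Lemma~\ref{lem:existence}. The coefficient in Lemma~\ref{lem:difference} is integrable on $(0,T)$, by Lemma~\ref{lem:energy} if $d=2$ and by Lemma~\ref{lem:layer} if $d=3$. Gronwall's lemma gives \eqref{eq:stability}, and in particular uniqueness.

(ii) By Theorem~\ref{thm:reg}(i), the coefficient is integrable on $(t_0,T)$ for arbitrary weak solutions.

(iii) We first show that regular data are dense. Given $y_0\in\Yf$, let $z_n$ minimize $\phi(z)+n\|z-y_0\|^2$ over $\YY$. The Euler--Lagrange equation shows that $z_n$ has finite slope. Moreover, $\phi(z_n)\le\phi(y_0)$ and $z_n\to y_0$ in $\HH$. By Lemma~\ref{lem:basic}, the convergence holds in $C^1$ and weakly in $W^{2,p}$, and therefore $\Psi(z_n)\to\Psi(y_0)$. By \eqref{SC}, $\nabla^2z_n\to\nabla^2y_0$ in $L^2$. Scheff\'e's lemma then gives $P(\nabla^2z_n)\to P(\nabla^2y_0)$ in $L^1$. Thus $|\nabla^2z_n|^p$ is equiintegrable, and $z_n\to y_0$ in $W^{2,p}$.

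Let $U_k$ be the set of $y_0\in\Yf$ from which two weak solutions start with $\max_t\|y_1(t)-y_2(t)\|\ge1/k$. It is closed in $\Yf$ by Lemma~\ref{lem:existence}, and it contains no regular datum by (i). Hence $\Yf\setminus\bigcup_kU_k$ is a dense $G_\delta$ set.
\end{proof}

\subsection{Equilibria for almost every load}

Assume \eqref{SC} or \eqref{SE}, and fix $f_0$ and $(e_k)_k$ as in Definition~\ref{def:ae}. Since $\Yf$ is separable in the $C^1$ norm, there are countably many sets $B_j$ as in Lemma~\ref{lem:reduction} such that the sets $B_j^\circ$ cover $\Yf$. They do not depend on the load. For $f=f_0+\sum_k\xi_ke_k$, we denote by $\TT_j$ the corresponding maps \eqref{eq:T}.

\begin{lemma}[Error bound]\label{lem:errorbound}
For almost every $\xi\in[-1,1]^\N$ the following holds. For every $j$ and every fixed point $y_*$ of $\TT_j$ there are $\eps,C_*>0$ such that
\begin{align}\label{eq:errorbound}
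\|y-y_*\|\le C_*\|y-\TT_j(y)\|\qquad\text{for all }y\in\HH\text{ with }\|y-y_*\|\le\eps.
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat one index $j$, which we omit. Let $N$, $\kappa$, and $S$ be as in Lemma~\ref{lem:reduction}. We split $\xi$ into $\xi'=(\xi_1,\dots,\xi_N)$ and $\zeta=(\xi_k)_{k>N}$, and write $f=f_\zeta+\Pi^*\xi'$. The map
$$\Theta_\zeta(x)=x-\kappa\Pi S(f_\zeta+\Pi^*x),\qquad x\in\R^N,$$
is Lipschitz in $x$. It is continuous in $(\zeta,x)$ for the product topology, since $\sum_k\|e_k\|_{L^2(\Omega)}<\infty$. By Lemma~\ref{lem:sard}, for almost every $\xi$ no solution of $\Theta_\zeta(x)=\xi'$ is a degenerate point. Fix such a $\xi$.

For $y\in\HH$ put $x=\xi'+\kappa\Pi y$. Then
\begin{align}\label{eq:theta}
\TT(y)=S(f_\zeta+\Pi^*x),\qquad\Theta_\zeta(x)-\xi'=\kappa\Pi(y-\TT(y)).
\end{align}
In particular, $x_*=\xi'+\kappa\Pi y_*$ solves $\Theta_\zeta(x_*)=\xi'$ and is therefore not degenerate. For $y$ close to $y_*$ we get
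$$|x-x_*|\le C|\Theta_\zeta(x)-\xi'|\le C\|y-\TT(y)\|.$$
By \eqref{eq:theta} and the Lipschitz continuity of $S$,
$$\|y-y_*\|\le\|y-\TT(y)\|+\|\TT(y)-\TT(y_*)\|\le\|y-\TT(y)\|+C|x-x_*|.$$
The two estimates give \eqref{eq:errorbound}.
\end{proof}

For the proof of Theorem~\ref{thm:stab}(i)--(iii) we fix a load for which the conclusion of Lemma~\ref{lem:errorbound} holds.

\begin{proof}[Proof of Theorem~\ref{thm:stab}(i)]
Suppose that $\SM$ contains infinitely many distinct equilibria $y_n$. By Lemma~\ref{lem:basic} we may assume that $y_n\to y_*\in\SM$ in $C^1$. Choose $j$ with $y_*\in B_j^\circ$. For large $n$, the equilibrium $y_n$ lies in $B_j$ and is a fixed point of $\TT_j$. By continuity, $y_*$ is a fixed point as well. Then \eqref{eq:errorbound} gives $y_n=y_*$ for all large $n$, a contradiction.
\end{proof}

\subsection{Convergence to equilibrium}

Let $\varrho\ge0$, and let $y$ be a weak solution on $[0,\infty)$ satisfying \eqref{eq:E1}. By \eqref{eq:coercive} and Lemma~\ref{lem:basic}, $y$ takes values in one set $\SM$, is continuous in $C^1$, and satisfies $\dot y\in L^2(0,\infty;\HH)$. We set
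$$\Delta(t)=\int_t^{t+1}\|\dot y\|^2,\qquad Z(t)=\int_t^\infty\|\dot y\|^2.$$
Then $\Delta(t)\to0$ as $t\to\infty$, and
\begin{align}\label{eq:window}
\|y(r)-y(t)\|\le\Delta(t)^{1/2},\qquad\|y(r)-y(t)\|_{C^1}\le C\Delta(t)^\beta\qquad\text{for }r\in[t,t+1].
\end{align}
Fix a nonnegative $\chi\in C_c^\infty(0,1)$ with integral one, and let $\chi_t=\chi(\cdot-t)$. Averaging against $\chi_t$ allows us to treat the inertial term without any bound on the acceleration.

\begin{lemma}[Approximate equilibria]\label{lem:approx}
(i) For all $t\ge0$ and $z\in\YY$,
$$\int\chi_t(r)\langle D\phi(y(r))-f,y(r)-z\rangle\,dr\le C\Delta(t)+C\Delta(t)^{1/2}\|y(t)-z\|.$$

(ii) If $y([t,t+1])\subset B_j$, then $\|y(t)-\TT_j(y(t))\|\le C_j\Delta(t)^{1/2}$.
\end{lemma}

\begin{proof}
(i) We use $\psi=\chi_t(y-z)$ in \eqref{eq:weak}. The integral in question equals
$$\int\Big(\varrho\chi_t\|\dot y\|_{L^2(\Omega)}^2+\varrho\chi_t'\,(\dot y,y-z)-\chi_t\,g_y(\dot y,y-z)\Big)\,dr,$$
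and the claim follows from \eqref{eq:window}.

(ii) Let $z=\TT_j(y(t))$ and $r\in[t,t+1]$. We combine \eqref{eq:monotone} with \eqref{eq:VI} for $\ell=f+\kappa\Pi^*\Pi y(t)$, tested with $y(r)$. This gives
$$c\|y(r)-z\|^2\le\langle D\phi(y(r))-f,y(r)-z\rangle+\kappa\,\Pi(y(r)-y(t))\cdot\Pi(y(r)-z).$$
We multiply by $\chi_t(r)$ and integrate. By (i) and \eqref{eq:window},
$$\|y(t)-z\|^2\le C\Delta(t)+C\Delta(t)^{1/2}\|y(t)-z\|,$$
and Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(ii),(iii)]
(ii) The $\omega$-limit set of $y$ in $C^1$ is a nonempty connected subset of the compact set $\SM$. Let $y(t_n)\to y_*$ with $t_n\to\infty$, and choose $j$ with $y_*\in B_j^\circ$. By \eqref{eq:window}, $y([t_n,t_n+1])\subset B_j$ for large $n$. Lemma~\ref{lem:approx}(ii) gives $y_*=\TT_j(y_*)$, so $y_*$ is an equilibrium. By part (i), the $\omega$-limit set is finite. Being connected, it is a single point $y_\infty$.

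(iii) Choose $j$ with $y_\infty\in B_j^\circ$. Lemmas~\ref{lem:errorbound} and \ref{lem:approx}(ii) show that for all large $t$
\begin{align}\label{eq:distance}
\|y(t)-y_\infty\|^2\le C\Delta(t).
\end{align}
Let $E_\infty=\phi(y_\infty)-\langle f,y_\infty\rangle$. We let $t\to\infty$ in \eqref{eq:E2}, and use the lower semicontinuity of $\phi$ and Lemma~\ref{lem:basic}(ii). This gives
$$cZ(r)\le E(r)-E_\infty\qquad\text{for a.e.\ }r.$$
On the other hand, by Lemma~\ref{lem:basic}(iv),
$$E(r)-E_\infty\le\frac\varrho2\|\dot y(r)\|^2+\langle D\phi(y(r))-f,y(r)-y_\infty\rangle+C\|y(r)-y_\infty\|^2.$$
We integrate both inequalities against $\chi_t$ and apply Lemma~\ref{lem:approx}(i) with $z=y_\infty$. Since $Z$ is nonincreasing, \eqref{eq:window} and \eqref{eq:distance} yield
$$Z(t+1)\le C\Delta(t)=C\big(Z(t)-Z(t+1)\big)\qquad\text{for large }t.$$
Thus $Z(t+1)\le\frac C{1+C}Z(t)$, and $Z$ decays exponentially. By \eqref{eq:distance} and Lemma~\ref{lem:basic}(i), so does $\|y(t)-y_\infty\|_{C^1}$.

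If $\varrho=0$, then \eqref{eq:E1} and \eqref{eq:E2} follow from \eqref{eq:identity}. Moreover, Theorem~\ref{thm:reg}(i), applied to $y(t-1+\cdot)$ on $[0,1]$, bounds $\|\dot y\|^2$ by $CZ(t-1)$ a.e.\ on $(t-\frac12,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(iv)]
Let $\Omega=(0,1)^d$, $\Gamma_D=(0,1)^{d-1}\times\{0\}$, and $y_D=\id$, and let $V$ consist of all maps in $W^{2,p}(\Omega;\R^d)$ vanishing on $\Gamma_D$. Denote by $\mathbf e_1,\dots,\mathbf e_d$ the standard basis. Let $\mathcal E$ be the plane of symmetric matrices spanned by $\mathbf e_1\otimes\mathbf e_d+\mathbf e_d\otimes\mathbf e_1$ and $\mathbf e_d\otimes\mathbf e_d$, and let $\pi$ be the orthogonal projection onto $\mathcal E$.

On the Euclidean plane $\mathcal E$ there is a $C^\infty$ function $U$ for which $\dot\eta=-\nabla U(\eta)$ has a bounded solution on $[0,\infty)$ whose $\omega$-limit set is a circle, see \cite[Chapter 1]{PdM} or \cite{AMA}. Replacing $U$ by $\eps^2U(\cdot/\eps)$, we may assume that $\eta$ stays as close to $0$ as we like. Let $\vartheta$ be a smooth cutoff function with compact support in the positive definite matrices which equals one near $\Id$. We define
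$$W(F)=\vartheta(\CG)\,U(\pi(\CG-\Id))+(1-\vartheta(\CG))\big(|F|^2+(\det F)^{-q}\big).$$
This density is smooth and frame indifferent, and it satisfies \eqref{ass:WP}(i). Now set
$$y(t,x)=x+x_d\,a(t),\qquad a=\eta_{1d}\,\mathbf e_1+\Big(\sqrt{1+\eta_{dd}-\eta_{1d}^2}-1\Big)\mathbf e_d.$$
Then $y(t)\in\YY$, and $F=\nabla y$ satisfies $F^\top F=\Id+\eta$. For $R$ as in \eqref{eq:example} we find
$$\partial_FW(F)+\partial_{\dot F}R(F,\dot F)=2F\big(\nabla U(\eta)+\dot\eta\big)=0,\qquad\partial_GP(\nabla^2y)=\partial_GP(0)=0.$$
Hence $y$ solves \eqref{eq:qs} with $f=0$. Since $\eta$ has no limit, neither does $y$.
\end{proof}

\end{document}
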